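# One Bit and a Clock for Parity in Countable MDPs: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kiefer, Mayr, Shirmohammadi and Totzke proved that deterministic strategies with a step counter and one bit of memory suffice for parity objectives in countable Markov decision processes. This holds for ε-optimal play, and for optimal play where it is possible. We give a short, self-contained proof of both statements. The new idea is to pay slightly different amounts for the different winning colours. The value of the current state then reveals the colour by which a near-optimal run will win, so that colour need not be remembered. The proof gives one strategy for all initial states and extends to Muller objectives.

## 1. Introduction

### Definitions

An *MDP* has a countable set $S$ of states, each either *controlled* or *random*, and a transition relation $\to$. Every state has at least one successor, and may have infinitely many. Each random state $s$ has a probability distribution $P(s,\cdot)$ on its successors.

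A *strategy* $\sigma$ assigns a distribution on successors to every finite history ending in a controlled state. Together with an initial state $s$, it determines the law $\mathbb P_s^\sigma$ of the run $X_0X_1\cdots$. An *MD strategy* always picks one fixed successor at each controlled state.

A *payoff* is a measurable function $f$ from runs to $[0,1]$, and its *value* is $\mathrm{val}_f(s)=\sup_\sigma\mathbb E_s^\sigma f$. A strategy is *$\delta$-optimal* from $s$ if it comes within $\delta$ of this value, and *optimal* if it attains it. A payoff is *shift-invariant* if deleting the first state of a run does not change it. We identify events with their indicators.

Given a colouring $\mathrm{col}:S\to\{0,\dots,d\}$, put
$$L=\limsup_k \mathrm{col}(X_k),\qquad W=\{L\text{ is even}\},\qquad v=\mathrm{val}_W .$$
The event $W$ is the *parity objective*.

A *configuration* is a triple $(s,n,b)\in S\times\mathbb N\times\{0,1\}$, consisting of a state, a time and a bit. A *deterministic 1-bit Markov strategy* chooses the next bit and, at controlled states, the next state, as functions of the current configuration. The time increases by one at each step.

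**Theorem.** *For every countable MDP with a parity objective and every $\varepsilon\in(0,1)$, there is a deterministic 1-bit Markov strategy that, from every configuration $(s,n,b)$,*

**(a)** *wins with probability at least $(1-\varepsilon)v(s)$, and*

**(b)** *wins with probability $v(s)$ if some strategy is optimal from $s$.*

### Previous results

Kiefer, Mayr, Shirmohammadi and Totzke proved (a) with additive error for any given finite set of initial states [1, Theorem 1], and they proved (b) [1, Theorem 2]. Neither a clock alone nor finite memory alone suffices, even with randomisation [2, 5]. We do not reprove those lower bounds.

The proof of the first statement in [1] reduces to finite branching and then treats the even colours one at a time. Each round applies the 1-bit theorem for Büchi objectives [2], fixes choices in a region, and changes the objective. A final round applies Ornstein's reachability theorem [8]. The second statement additionally uses a conditioned MDP [5] and an infinite iteration, the "sea urchin" construction.

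The main later simplification I know is [3, Theorem 7]. It extends Ornstein's "plastering" argument to shift-invariant objectives, giving a general passage from ε-optimal MD strategies to uniformly ε-optimal and optimal ones. It takes the ε-optimal strategies as input, so it replaces neither the colour-by-colour construction nor the Büchi theorem. The Büchi theorem itself has been extended to limsup objectives [7] and, with uniform multiplicative error, to concurrent games [4].

### What is new

The new step is Lemma 2, which handles all colours at once by perturbing the payoff. It lets us fix the update rule of the bit in advance and reduce parity to a co-Büchi objective (Lemma 3). The proof needs no Büchi theorem, induction on colours, reduction to finite branching, conditioned MDP or sea urchin.

The conclusion is also stronger than in [1]. The error is multiplicative, and a single strategy satisfies both (a) and (b) from all states. Section 7 extends it to Muller objectives, which to my knowledge is new.

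The other ideas are known, and we prove them in the forms we need:

- Using the bit to record a visit during the current phase comes from [2]; see also [4].
- Lemma 4 is a multiplicative version of a result in [1, Section 6]; see also [3]. Its proof combines the greedy safety strategy of [1] with Ornstein's plastering [8], as presented in [3, 6].
- The deduction of (b) uses the classical restriction to value-preserving moves [9, 5] and a standard zero-one argument; compare [3, 6].

The only results used without proof are textbook probability [10]: the first Borel–Cantelli lemma, convergence and optional stopping for nonnegative supermartingales, and Lévy's theorem that $\mathbb E[f\mid X_0,\dots,X_k]\to f$ almost surely for every payoff $f$.

## 2. Values along a run

**Lemma 1.** *Let $f$ be a shift-invariant payoff with value $h$.*

1. *At a controlled state $s$, we have $h(s)\ge h(t)$ for every successor $t$. At a random state $s$, we have $h(s)\ge\sum_tP(s,t)h(t)$.*
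2. *Under every strategy, $h(X_k)\ge\mathbb E[f\mid X_0,\dots,X_k]$ almost surely.*
3. *Under every strategy from $s$, the process $h(X_k)$ is a supermartingale. It converges almost surely to a limit $H\ge f$, and $\mathbb EH\le h(s)$.*

*Proof.* For 1, make one step, continue $\delta$-optimally from the state reached, and let $\delta\to0$. For 2, note that after any history of positive probability, the rest of the run is generated by some strategy from $X_k$. By 1, the process $h(X_k)$ is a bounded supermartingale, so $H$ exists and $\mathbb EH\le h(s)$. Letting $k\to\infty$ in 2 gives $H\ge f$ by Lévy's theorem. ∎

## 3. The state can announce the winning colour

**Lemma 2.** *For every $\varepsilon\in(0,1)$ there is a labelling $\lambda$ of the states by even colours such that the event*
$$W_\lambda=\{\lambda(X_k)=L\text{ for all sufficiently large }k\}\subseteq W$$
*has value at least $(1-\varepsilon)v(s)$ at every state $s$.*

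*Proof.* Give the even colours $e\le d$ distinct weights $w_e\in[1-\varepsilon,1]$. Choose $\eta>0$ so that any two weights are at least $2\eta$ apart. Let $f=w_L$ on $W$ and $f=0$ elsewhere. This payoff is shift-invariant, and its value $h$ satisfies $h\ge(1-\varepsilon)v$. Define
$$\lambda(s)=\text{an even colour whose weight is nearest to }h(s).$$

Play a strategy that is $\delta$-optimal for $f$ from $s$. By Lemma 1, the limit $H=\lim h(X_k)$ satisfies
$$H-f\ge0\quad\text{and}\quad\mathbb E[H-f]\le\delta .$$
Markov's inequality gives $\mathbb P(H-f\ge\eta)\le\delta/\eta$.

On a run in $W$ with $0\le H-f<\eta$, we eventually have $|h(X_k)-w_L|<\eta$, and hence $\lambda(X_k)=L$. Since $\mathbb P(W)\ge\mathbb Ef\ge h(s)-\delta$, it follows that
$$\mathbb P(W_\lambda)\ge h(s)-\delta-\delta/\eta .$$
Neither $\lambda$ nor $\eta$ depends on $\delta$. Letting $\delta\to0$ gives $\mathrm{val}_{W_\lambda}(s)\ge h(s)$. ∎

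## 4. The clock and the bit

Fix a labelling $\lambda$ by even colours. Call a state $s$ a *hit* if $\mathrm{col}(s)=\lambda(s)$. We shall choose *checkpoints* $0=t_0<t_1<\cdots$, which cut time into *blocks* $[t_k,t_{k+1})$. The bit is updated by the rule
$$\beta(s,n,b)=\begin{cases}1&\text{if $s$ is a hit, or if $b=1$ and $n$ is not a checkpoint},\\0&\text{otherwise.}\end{cases}$$
Thus, in a run that starts no later than $t_k$, the bit at time $t_{k+1}$ is $1$ exactly when block $k$ contains a hit.

Let $\mathcal N$ be the MDP on configurations with transitions
$$(s,n,b)\to(s',n+1,\beta(s,n,b))\qquad\text{for }s\to s'.$$
It inherits control and probabilities from the original MDP. Once the initial configuration is given, the times and bits are determined by the states visited. We therefore identify runs and strategies from $(s,n,b)$ in $\mathcal N$ with those from $s$ in the original MDP. An MD strategy of $\mathcal N$ is a deterministic 1-bit Markov strategy of the original MDP.

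Call the displayed transition a *fault* if at least one of the following holds:

- **(F1)** $\lambda(s')\ne\lambda(s)$;
- **(F2)** $\mathrm{col}(s)>\lambda(s)$;
- **(F3)** $n$ is a checkpoint and $b=0$.

Let $C$ be the co-Büchi objective that only finitely many faults occur.

**Lemma 3.** *We have $C\subseteq W_\lambda$. The checkpoints can be chosen so that $\mathrm{val}_C(s,n,b)=\mathrm{val}_{W_\lambda}(s)$ for every configuration $(s,n,b)$.*

*Proof.* Consider a run in $C$. By (F1), its label is eventually a constant $e$. By (F2), its colours are eventually at most $e$. By (F3), colour $e$ occurs in every sufficiently late block. Hence $L=e$, and the run is in $W_\lambda$.

Conversely, a run in $W_\lambda$ has only finitely many faults of types (F1) and (F2), and it has infinitely many hits. It remains to make the blocks long enough.

For each triple $(s,n,j)$ with $j\ge1$, choose a strategy that is $1/j$-optimal for $W_\lambda$ from $s$. Take the law of its run in the original MDP, with the positions numbered by the times $n,n+1,\dots$. Enumerate these countably many laws as $Q_1,Q_2,\dots$. Given $t_k$, choose $t_{k+1}>t_k$ so large that
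$$Q_i\big(W_\lambda\text{ holds and no hit occurs during }[t_k,t_{k+1})\big)\le2^{-k}\qquad\text{for all }i\le k.$$
This is possible because the event decreases to the empty set as $t_{k+1}\to\infty$.

By Borel–Cantelli, under each $Q_i$ almost every run in $W_\lambda$ has a hit in all but finitely many blocks. Such a run is in $C$, whatever the initial bit. Thus $\mathrm{val}_C(s,n,b)\ge\mathrm{val}_{W_\lambda}(s)-1/j$ for all $j$. ∎

## 5. Co-Büchi objectives need no further memory

Call an MDP *graded* if each state $x$ has a time $|x|\in\mathbb N$ and every transition increases the time by one. The MDP $\mathcal N$ above is graded.

A *restriction* of an MDP deletes some transitions out of controlled states, leaving at least one at each state. Restrictions of graded MDPs are graded.

**Lemma 4.** *In a graded MDP, designate any set of transitions as faults, and let $C$ be the event of finitely many faults. For every $\varepsilon\in(0,1)$, some MD strategy achieves $C$ with probability at least $(1-\varepsilon)\mathrm{val}_C(x)$ from every state $x$.*

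*Proof.* Write $q=\mathrm{val}_C$.

**Step 1: one initial state.** *For every state $z$ and $\delta>0$, some MD strategy $\tau$ satisfies $\mathbb P_z^\tau(C)\ge q(z)-2\delta$.*

Call a fault *late* if it leaves a state of time at least $m$. Let $A$ be the event that no late fault occurs, and let $g=\mathrm{val}_A$. As $m\to\infty$, these events increase to $C$. We can therefore fix $m$ with $g(z)\ge q(z)-\delta$.

For a transition $x\to y$, put $g(x,y)=0$ if it is a late fault, and $g(x,y)=g(y)$ otherwise. Conditioning on the first step gives
$$g(x)\le\sup_{y:\,x\to y}g(x,y)\quad(x\text{ controlled}),\qquad g(x)\le\sum_yP(x,y)g(x,y)\quad(x\text{ random}).$$
At each controlled $x$, choose a successor $\tau(x)$ with $g(x,\tau(x))\ge g(x)-\delta2^{-|x|-1}$.

Play $\tau$ from $z$, and let $A_k$ be the event that none of the first $k$ transitions is a late fault. Since $|X_k|\ge k$,
$$\mathbb E[\mathbf 1_{A_{k+1}}g(X_{k+1})]=\mathbb E[\mathbf 1_{A_k}g(X_k,X_{k+1})]\ge\mathbb E[\mathbf 1_{A_k}g(X_k)]-\delta2^{-k-1}.$$
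Summing gives $\mathbb P(A_k)\ge g(z)-\delta$ for all $k$. Hence $\mathbb P(C)\ge\mathbb P(A)\ge q(z)-2\delta$.

**Step 2: committing to that state.** *For every state $z$ and $\gamma\in(0,1)$, there is a restriction in which:*

- (i) *$z$, if controlled, has exactly one successor;*
- (ii) *the value of $C$ is at least $(1-\gamma)q$ everywhere;*
- (iii) *every strategy achieves $C$ from $z$ with probability at least $(1-\gamma)q(z)$.*

By Step 1, there is an MD strategy $\tau$ whose success probabilities $u(x)=\mathbb P_x^\tau(C)$ satisfy $u(z)\ge(1-\gamma^2)q(z)$. (If $q(z)=0$, any $\tau$ will do.) Put
$$G=\{x:u(x)\ge(1-\gamma)q(x)\}.$$
At the controlled states of $G$, delete all transitions except those chosen by $\tau$. Since $z\in G$, (i) holds.

For (ii), take any initial state and any strategy $\sigma$ of the unrestricted MDP. Follow $\sigma$ until the first visit to $G$, and follow $\tau$ from then on. This strategy is available in the restriction. After a history that first enters $G$ at $x$, it wins with probability $u(x)\ge(1-\gamma)q(x)$, whereas $\sigma$ wins with probability at most $q(x)$. Runs avoiding $G$ are unaffected. The winning probability is therefore at least $1-\gamma$ times that of $\sigma$.

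For (iii), play $\tau$ from $z$, and let $T$ be the first index with $X_T\notin G$. The process $u(X_k)=\mathbb P(C\mid X_0,\dots,X_k)$ is a martingale. By Lemma 1, $(q-u)(X_k)$ is thus a nonnegative supermartingale, and it starts at no more than $\gamma^2q(z)$. Outside $G$ we have $\gamma u<(1-\gamma)(q-u)$. Optional stopping gives
$$\mathbb P(C,\,T<\infty)=\mathbb E[u(X_T);\,T<\infty]\le\frac{1-\gamma}{\gamma}\,\mathbb E[(q-u)(X_T);\,T<\infty]\le\gamma(1-\gamma)q(z).$$
Consequently,
$$\mathbb P(C,\,T=\infty)\ge(1-\gamma^2)q(z)-\gamma(1-\gamma)q(z)=(1-\gamma)q(z).$$
Every strategy of the restriction agrees with $\tau$ on $G$, so it gives this last event the same probability. This proves (iii).

**Step 3: all states.** Enumerate the states as $z_1,z_2,\dots$. In round $i$, apply Step 2 to the current restriction, with $z=z_i$ and $\gamma=\varepsilon2^{-i}$. By (i), exactly one transition survives at each controlled state. These transitions form an MD strategy that is available in every one of the restrictions. By (ii) for the rounds before $i$, and (iii) for round $i$, it wins from $z_i$ with probability at least
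$$q(z_i)\prod_{j=1}^{i}(1-\varepsilon2^{-j})\ge(1-\varepsilon)q(z_i).\qquad∎$$

## 6. Proof of the theorem

**Part (a).** Take $\lambda$ from Lemma 2 with error $\varepsilon/2$, and take $\mathcal N$ from Lemma 3. Apply Lemma 4 to $\mathcal N$ with error $\varepsilon/2$. Since $C\subseteq W$, the resulting deterministic 1-bit Markov strategy $\tau$ wins from every $(s,n,b)$ with probability at least
$$(1-\varepsilon/2)^2v(s)\ge(1-\varepsilon)v(s).$$

**Part (b).** Let $S^\circ$ be the set of states that have an optimal strategy. We may assume it is nonempty.

Suppose $\sigma$ is optimal from $s$. By Lemma 1,
$$v(X_1)\ge\mathbb P_s^\sigma(W\mid X_1)\quad\text{and}\quad\mathbb E_s^\sigma v(X_1)\le v(s)=\mathbb P_s^\sigma(W).$$
Taking expectations in the first inequality shows that both are equalities, the first almost surely. So, almost surely, the continuation of $\sigma$ is optimal from $X_1$, and in particular $X_1\in S^\circ$. If $s$ is controlled, then also $v(X_1)=v(s)$ almost surely, because no successor has a larger value.

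We therefore obtain an MDP $\mathcal M^\circ$ on $S^\circ$ by keeping

- at random states, all transitions of positive probability;
- at controlled states $s$, all transitions $s\to t$ with $t\in S^\circ$ and $v(t)=v(s)$.

By induction on the number of steps, an optimal strategy almost surely uses only these transitions. Hence the value of $W$ in $\mathcal M^\circ$ is still $v$. The equalities above also show that $v(X_k)$ is a martingale under *every* strategy of $\mathcal M^\circ$.

Apply part (a) to $\mathcal M^\circ$ with error $1/2$, and play the resulting strategy $\tau^\circ$ from any $(s,n,b)$ with $s\in S^\circ$. Its guarantee holds from every configuration, so
$$\mathbb P(W\mid X_0,\dots,X_k)\ge\tfrac12v(X_k).$$
Let $V=\lim v(X_k)$. Lévy's theorem gives $\mathbf 1_W\ge V/2$ almost surely. Thus $V$ vanishes outside $W$, and since $V\le1$ we get $V\le\mathbf 1_W$. As $v(X_k)$ is a bounded martingale,
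$$\mathbb P(W)\ge\mathbb EV=v(s).$$

**Both at once.** Use the moves and bit updates of $\tau^\circ$ on $S^\circ$, and those of $\tau$ elsewhere. This strategy agrees with $\tau$ until it enters $S^\circ$. It then stays in $S^\circ$ and plays optimally, whatever the time and the bit. It is therefore at least as good as $\tau$ from every configuration, and it satisfies both (a) and (b). ∎

## 7. Extension to Muller objectives

Let $\mathrm{Inf}$ be the set of colours that occur infinitely often in a run. A *Muller objective* is an event $W=\{\mathrm{Inf}\in\mathcal F\}$, where $\mathcal F$ is a family of subsets of $\{0,\dots,d\}$. This includes Rabin and Streett objectives with finitely many pairs: colour each state by the collection of sets that contain it.

**Corollary.** *The theorem holds for every Muller objective.*

*Proof.* The case $\mathcal F=\varnothing$ is trivial. Otherwise, the proof of Lemma 2 applies with $\mathrm{Inf}$ in place of $L$ and the members of $\mathcal F$ in place of the even colours. It gives a labelling $\lambda:S\to\mathcal F$.

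Make two changes in Section 4:

- Replace (F2) by $\mathrm{col}(s)\notin\lambda(s)$.
- Assign block $k$ the colour $c_k=k\bmod(d+1)$. During that block, call $s$ a hit if $\mathrm{col}(s)=c_k$ or $c_k\notin\lambda(s)$.

On a run with finitely many faults, the label is eventually a constant $F\in\mathcal F$. By (F2), $\mathrm{Inf}\subseteq F$. By (F3), each $c\in F$ occurs in every sufficiently late block with $c_k=c$. Hence $\mathrm{Inf}=F$, and $C\subseteq W_\lambda$.

Conversely, a run in $W_\lambda$ has finitely many faults of types (F1) and (F2). For each fixed $k$, it meets the hit condition of block $k$ infinitely often, whether or not $c_k\in\mathrm{Inf}$. The checkpoints can thus be chosen exactly as in Lemma 3. Sections 5 and 6 apply unchanged. ∎
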